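\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\nB}{n^*_{\mathrm B}}
\newcommand{\nPF}{n^*_{\mathrm{PF}}}
\newcommand{\nC}{n_{\mathrm C}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{The Optimal Constant in the Sample Complexity of\\ Simple Binary Hypothesis Testing}
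\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n^*$ be the number of i.i.d.\ samples needed to tell $p$ from $q$ with Bayes error $\delta$ under the prior $(\pi,1-\pi)$. Pensia, Jog, and Loh determined $n^*$ up to universal constants for $\delta\le\pi/4$, and Kazemi, Pensia, and Jog reduced the gap to a factor of $4$ for $\delta\le\pi/16$. We find the optimal constant. Let $\nC$ be the sample size at which the Chernoff bound equals $\delta$, let $L=\log(\pi/\delta)$, and let $t>1$ solve $t-1-\log t=L$. We prove that
\[
\frac Lt\,\nC-1\;\le\;n^*\;\le\;\lceil \nC\rceil
\]
for all $p$, $q$, and $\pi$, provided that $\delta$ is at most a fixed fraction of $\pi$ and lies below a threshold depending only on that fraction. For every value of $\delta/\pi$, neither multiplicative constant can be improved. The constant $L/t$ is about $0.375$ at $\delta=\pi/4$, and equals $1-(\log L+1+o(1))/L$ for large $L$. We also give an explicit bound for all error probabilities, and show that no formula depending stably on the Hellinger family of divergences can have a gap below $(t-1)/L$. The results extend, with small losses, to prior-free and quantum testing, and apply to testing under information constraints.
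\end{abstract}

\tableofcontents

\section{Introduction}

In simple binary hypothesis testing, we observe independent samples from one of two known distributions $p$ and $q$, and must say which one produced them. The likelihood ratio test is optimal, so the remaining question is how many samples it needs. We identify a test on $n$ samples with the set $A\subseteq\cX^n$ on which it answers ``$q$''. Its two error probabilities are $p^{\otimes n}(A)$ and $q^{\otimes n}(A^c)$.

\begin{definition}[Bayesian simple binary hypothesis testing]
For $0<\delta<\pi\le1/2$, let $\nB(p,q,\pi,\delta)$ be the least $n$ for which some test satisfies
$\pi\,p^{\otimes n}(A)+(1-\pi)\,q^{\otimes n}(A^c)\le\delta$.
\end{definition}

\begin{definition}[Prior-free simple binary hypothesis testing]
For $0<\beta\le\alpha<1$, let $\nPF(p,q,\alpha,\beta)$ be the least $n$ for which some test satisfies $p^{\otimes n}(A)\le\alpha$ and $q^{\otimes n}(A^c)\le\beta$.
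\end{definition}

Throughout, the two sets of parameters are linked by the bijection
\[
\alpha=\frac\delta\pi,\qquad\beta=\frac{\delta}{1-\pi},
\]
and we write $L_1=\log(1/\alpha)$, $L_2=\log(1/\beta)$, and $L=\min(L_1,L_2)=\log(\pi/\delta)$. For $\lambda\in(0,1)$, put
\[
\rho_\lambda=\int p^\lambda q^{1-\lambda},\qquad \cH_\lambda=1-\rho_\lambda,\qquad\psi_\lambda=-\log\rho_\lambda,\qquad \ell_\lambda=\lambda L_1+(1-\lambda)L_2 .
\]
The Chernoff bound says that the Bayes error with $n$ samples is at most $\delta\,e^{\ell_\lambda-n\psi_\lambda}$. It therefore recommends the sample size
\begin{equation}\label{eq:nC}
\nC:=\inf_{0<\lambda<1}\frac{\ell_\lambda}{\psi_\lambda}.
\end{equation}
Under the uniform prior, $\nC$ is $\log(1/(2\delta))$ divided by the Chernoff information.

Pensia, Jog, and Loh~\cite[Theorem 2.1]{PJL24} characterized $\nB$ up to universal constants when $\delta\le\pi/4$ and $\cH_{1/2}\le1/8$. Their answer takes three forms, according to the size of $\delta$ relative to $\pi$. For $\delta\le\pi/16$, Kazemi, Pensia, and Jog~\cite[Theorem 2]{KPJ25} merged these into one: with $\lambda_*=L_2/(L_1+L_2)$,
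\begin{equation}\label{eq:KPJ}
\left\lceil\frac14\,\frac{\ell_{\lambda_*}}{\psi_{\lambda_*}}\right\rceil\le\nB\le\left\lceil\frac{\ell_{\lambda_*}}{\psi_{\lambda_*}}\right\rceil .
\end{equation}
In particular, $\nB\ge\nC/4$. To our knowledge, this is the sharpest available formula that holds for all $p$ and $q$.

Classical asymptotics give $\nB/\nC\to1$ when $p$, $q$, and $\pi$ are fixed and $\delta\to0$. The speed of convergence in these results depends on the distributions. They also do not address a small prior with $\delta$ a constant fraction of it, which is the central regime of~\cite{PJL24}. This leaves two questions.

\begin{question}\label{q:constant}
For a given value of $\delta/\pi$, what is the best constant $c$ in $\nB\ge c\,\nC-O(1)$?
\end{question}

\begin{question}\label{q:other}
Can another formula built from the divergences $\cH_\lambda$ be substantially more accurate than \eqref{eq:nC}?
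\end{question}

We answer the first question exactly when $\delta$ is small, and answer the second in the negative.

\section{Our results}

The distributions $p$ and $q$ may live on any measurable space. We assume only that they are distinct and not mutually singular, so that $0<\nC<\infty$. For $L>0$, let $t=t(L)$ be the unique solution in $(1,\infty)$ of
\begin{equation}\label{eq:t}
t-1-\log t=L .
\end{equation}
We have $L+1\le t\le2L+2$, and $t=L+\log L+1+o(1)$ as $L\to\infty$.

\subsection{Sample complexity of Bayesian testing}

\begin{theorem}[Optimal constant]\label{thm:main}
For every $L_0>0$ there is $\delta_0>0$ with the following property. If $\pi\le1/2$, $\delta\le\delta_0$, and $L=\log(\pi/\delta)\ge L_0$, then for all $p$ and $q$,
\[
\frac{L}{t(L)}\,\nC-1\;\le\;\nB(p,q,\pi,\delta)\;\le\;\lceil\nC\rceil .
\]
\end{theorem}

The choice $L_0=\log4$ gives the range $\delta\le\pi/4$ of~\cite{PJL24}, with $\delta_0$ an absolute constant. The upper bound is classical, and the lower bound is new. The table compares its constant with the one given by~\eqref{eq:KPJ}.

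\begin{center}
\begin{tabular}{lccccc}
\toprule
$\delta/\pi$ & $1/4$ & $1/16$ & $10^{-2}$ & $10^{-6}$ & $\to0$\\
\midrule
Constant from \cite{KPJ25} & --- & $0.25$ & $0.25$ & $0.25$ & $0.25$\\
$L/t(L)$, rounded & $0.375$ & $0.507$ & $0.603$ & $0.781$ & $\to1$\\
\bottomrule
\end{tabular}
\end{center}

Each constant in Theorem~\ref{thm:main} is the best possible.

\begin{proposition}[Optimality]\label{prop:opt}
\leavevmode
\begin{enumerate}
\item For all $\pi$ and $\delta$, there are Bernoulli pairs with $\nC$ arbitrarily large and $\nB=\lceil\nC\rceil$.
\item Let $\zeta\in(0,1/2]$, and let $\delta$ be small enough in terms of $\zeta$. For every $\pi\in(\delta,1/2]$, there is a sequence of Bernoulli pairs with $\nC\to\infty$ and
\[
\limsup\frac{\nB}{\nC}\le\frac{L+\zeta}{t(L)-\zeta}.
\]
\item The additive constant $1$ in Theorem~\ref{thm:main} cannot be reduced.
\end{enumerate}
\end{proposition}

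Fixing $L$ and letting $\pi\to0$ in the second part shows that $L/t(L)$ is optimal for each value of $\delta/\pi$. This answers Question~\ref{q:constant}. Fixing $\pi$ instead shows that, for every prior, the worst-case ratio is $1-(\log L+1+o(1))/L$ as $\delta\to0$. For comparison, a Gaussian shift under the uniform prior has ratio $1-(\frac12\log L+O(1))/L$. Thus the normal approximation underestimates the worst-case correction by a factor of two.

\subsection{Sample complexity of prior-free testing}

Our proof of Theorem~\ref{thm:main} does not give a numerical value for $\delta_0$. The next result is fully explicit and covers both problems.

\begin{theorem}[Explicit bound]\label{thm:explicit}
For all $p$, $q$, and $0<\beta\le\alpha<1$,
\[
\frac{L-\log(4L+4)}{L+1}\,\nC-1\;\le\;\nPF\;\le\;\nB\;\le\;\lceil\nC\rceil .
\]
\end{theorem}

The factor on the left exceeds $1/4$ for $L\ge5$, and differs from $L/t(L)$ by $O(1/L)$ for large $L$. For small $L$, the bound~\eqref{eq:KPJ} is better. When only one of the two errors is small, Theorem~\ref{thm:main} supplies the right constant.

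\begin{corollary}[Prior-free testing]\label{cor:pf}
For every $L_0>0$ there are $C,\beta_0>0$ such that, if $\alpha\le e^{-L_0}$ and $\beta\le\min(\alpha,\beta_0)$, then
\[
\nPF\ge\Big(1-C\,\frac{\log L_2}{L_2}\Big)\frac{L}{t(L)}\,\nC-1 .
\]
\end{corollary}

Since $\nPF\le\nB$, Proposition~\ref{prop:opt} shows that the constant $L/t(L)$ is optimal here too, as $\beta\to0$ with $\alpha$ fixed.

\subsection{Limits of divergence-based formulas}

The gap between the two sides of Theorem~\ref{thm:main} is mostly due to a discontinuity of $\nB$ itself.

\begin{proposition}[Instability of the sample complexity]\label{prop:barrier}
Fix $L,\zeta>0$, and let $\delta=\pi e^{-L}$. For all small enough $\pi$, there are Bernoulli distributions $p,q_+,q_-$ such that
\[
\sup_{0<\lambda<1}\left|\frac{\cH_\lambda(p,q_+)}{\cH_\lambda(p,q_-)}-1\right|\le\zeta
\qquad\text{and}\qquad
\frac{\nB(p,q_-,\pi,\delta)}{\nB(p,q_+,\pi,\delta)}\ge\frac{t(L)-1}{L}-\zeta .
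\]
Both sample complexities may be taken arbitrarily large.
\end{proposition}

Call a formula \emph{stable} if its value changes by a factor $1+o(1)$, uniformly in $\pi$, whenever every $\cH_\lambda$ does. Both \eqref{eq:nC} and \eqref{eq:KPJ} are stable when $\nC$ is large. By Proposition~\ref{prop:barrier}, the upper and lower constants of any stable formula have ratio at least $(t-1)/L$. The formula $\nC$ achieves $t/L$, which answers Question~\ref{q:other}.

\subsection{Distributed and quantum testing}

Because our bounds are uniform in $p$ and $q$, they survive optimization over channels and do not depend on dimension.

\begin{corollary}\label{cor:apps}
\leavevmode
\begin{enumerate}
\item (Information constraints) Suppose that one channel $f$, chosen from a family $\mathcal C$, is applied to every sample. Let $m=\inf_{f\in\mathcal C}\nC(fp,fq)$. Under the hypotheses of Theorem~\ref{thm:main}, the resulting sample complexity lies between $(L/t)m-1$ and $m+1$.
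\item (Quantum states) Let $\mathsf P$ and $\mathsf Q$ be distinct, non-orthogonal density matrices, and define $\nC$ using $\rho_\lambda=\operatorname{tr}\mathsf P^\lambda\mathsf Q^{1-\lambda}$. The least number $n^*_{\mathrm Q}$ of copies for which a joint measurement has Bayes error at most $\delta$ satisfies
\[
\Big(1-\frac{1+\log(8L+8)}{L}\Big)\nC-1\le n^*_{\mathrm Q}\le\lceil\nC\rceil .
\]
\end{enumerate}
\end{corollary}

\section{Related work}

The bound behind $\nC$ is due to Chernoff~\cite{Che52}; see also~\cite{HR70}. Converses based on exponential tilting go back to~\cite{Che52,SGB67}. Refined expansions~\cite{BR60,LK24} identify a prefactor of order $n^{-1/2}$, with remainders that depend on the law of the log-likelihood ratio. The same kind of dependence is present in the recent quantum expansion of~\cite{GW26}. Bruno, Vandenbroucque, and Esposito~\cite{BVE26} obtain asymptotically matching sample complexity bounds in strongly asymmetric regimes, under regularity conditions.

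For bounds that hold for every pair of distributions, the closest works are~\cite{PJL24,KPJ25}, which extend the Hellinger characterization for equal priors~\cite{Bar02}. The converse in~\cite{KPJ25} reduces to a Bernoulli pair and so ignores the product structure; it loses a factor of two in the exponent. Constant-factor bounds for quantum states appear in~\cite{CDL24}. Avital, Kontorovich, Vershynin, and Zou~\cite{AKVZ26} treat weak detection, $\delta/\pi\to1$, for equal priors and up to constants. We do not consider that regime.

Besides tilting, we use Hoeffding's variance bound for U-statistics~\cite{Hoe48} and the entropy method~\cite{BLM13}. Lemma~\ref{lem:robust} is a variant of the Efron--Stein inequality in the spirit of Talagrand's isoperimetric inequality~\cite{Tal93} and its robust form~\cite{KMS18}. Its proof contains the simplest case of Garsia's energy inequality~\cite{Gar73}.

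\section{Preliminaries}

\paragraph{Notation:} Logarithms are natural, and $\E[Y;T]$ means $\E[Y\mathbf 1_T]$. We write $P$ and $Q$ for the product measures of $p$ and $q$, on as many samples as the context requires. Once $\lambda$ is fixed, we put
\[
b=\lambda,\qquad a=1-\lambda,
\]
and drop the subscript from $\rho$, $\psi$, and $\ell$. Randomized tests are covered by adjoining an independent uniform variable to each sample, which leaves $\rho_\lambda$ unchanged.

\subsection{The upper bound}

A test has Bayes error at most $\delta$ if and only if
\begin{equation}\label{eq:bayes}
\frac{P(A)}{\alpha}+\frac{Q(A^c)}{\beta}\le1 .
\end{equation}
In particular, $\nPF\le\nB$. The minimum of the left side over tests is $\int\min(P/\alpha,Q/\beta)$, which is at most $e^{\ell_\lambda-n\psi_\lambda}$ for each $\lambda$. If $n\ge\nC$, the infimum of this bound is at most $1$, because $\ell_\lambda$ is bounded. Hence $\nB\le\lceil\nC\rceil$, and only the lower bounds remain to be proved.

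\subsection{Tilted distributions}\label{sec:tilt}

In proving the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:explicit}, we may assume that $\log(p/q)$ is bounded. Indeed, replace $p$ and $q$ by their mixtures with $(p+q)/2$, giving the latter weight $\eta$. The log-likelihood ratio becomes bounded. By concavity, $\rho_\lambda$ does not decrease, so neither does $\nC$. Each error probability of a test on $n$ samples changes by at most $n\eta$. Both $\nC$ and $t$ are continuous in the error parameters, so a strict violation of a lower bound persists for small $\eta$, with the error targets raised by $n\eta$.

Let $R_\lambda$ be the product measure with marginal $p^bq^a/\rho$. Then $\lambda\mapsto R_\lambda(A)$ is continuous on $[0,1]$, with $R_0=Q$ and $R_1=P$. Writing $\xi_i=\log(p/q)(X_i)$, we have on $j$ samples
\begin{equation}\label{eq:tilt}
\frac{dP}{dR_\lambda}=\rho^je^{a(\xi_1+\dots+\xi_j)},\qquad\frac{dQ}{dR_\lambda}=\rho^je^{-b(\xi_1+\dots+\xi_j)} .
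\end{equation}
Once $\lambda$ is fixed, $\Prob$ and $\E$ refer to $R_\lambda$.

\subsection{Variance and entropy}

\begin{fact}[{\cite[Theorem 5.2]{Hoe48}}]\label{fact:ustat}
If $u$ is the U-statistic on $M$ i.i.d.\ samples with a square-integrable symmetric kernel $\phi$ of order $n\le M$, then $\Var u\le\frac nM\Var\phi$.
\end{fact}

For $Y>0$, let $\Ent Y=\E[Y\log Y]-\E Y\log\E Y$. For $r,s>0$, let
\[
B(r,s)=r\log(r/s)-r+s\;\ge\;\frac{(r-s)^2}{2\max(r,s)} .
\]

\begin{fact}[{Modified log-Sobolev inequality; \cite[Theorem 6.6]{BLM13}}]\label{fact:lsi}
Let $Y,Y_1,\dots,Y_N$ be functions of independent variables $X_1,\dots,X_N$, bounded away from $0$ and $\infty$, with $Y_i$ not depending on $X_i$. Then $\Ent Y\le\sum_i\E B(Y,Y_i)$.
\end{fact}

\section{Proof sketch of Theorem~\ref{thm:main}}

This section is informal; complete proofs follow. Suppose that a symbol has small probability $\eta$ under $p$, and that under $q$ it is just rare enough for one occurrence to overturn the prior. With $s/\eta$ samples, the Bayes error is about $\pi e^{-s}$, while the Chernoff bound is about $\pi\,s\,e^{1-s}$. These equal $\delta$ at $s=L$ and $s=t$, respectively. We must show that no pair of distributions is worse.

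The usual converse tilts so that the mean of the log-likelihood ratio lies at the threshold. We instead choose $\lambda$ so that the test answers ``$q$'' with a prescribed probability under $R_\lambda$. With probability $1/2$, resampling the data and applying H\"older's inequality gives Theorem~\ref{thm:explicit} (Section~\ref{sec:explicit}).

For the optimal constant, we prescribe the probability $e^{-L/t}$, which is its value in the example. We then apply Fact~\ref{fact:lsi} to a smoothed indicator of the decision region. In the example this is asymptotically an equality as $a=1-\lambda\to0$, but for $a>0$ it leaves an error term. To absorb that term, we show that a single sample often carries the log-likelihood ratio well past the threshold. The overshoot makes the inequality strict by an amount of order $a\log(t/a)$, which suffices (Section~\ref{sec:main}).

\section{Resampling: Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

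\begin{lemma}[Resampling]\label{lem:resample}
Let a test $A$ on $n\ge1$ samples satisfy $P(A)\le\alpha$ and $Q(A^c)\le\beta$. Let $\lambda\in(0,1)$ and $\mu=R_\lambda(A)\in(0,1)$. Then for every real $m>0$,
\[
\ell\le\Big(n+1+\frac nm\Big)\psi+\log\frac{m+1}{\mu(1-\mu)} .
\]
\end{lemma}

\begin{proof}
Let $M=n+\lceil n/m\rceil$. Given $M$ samples, let $u\in[0,1]$ be the average of $\mathbf 1_A$ over all ordered $n$-tuples of distinct indices. The mean of $u$ is $P(A)$, $Q(A)$, and $\mu$ under $P$, $Q$, and $R_\lambda$, respectively. By H\"older's inequality,
\[
\rho^M\,\E[u^b(1-u)^a]=\int(Pu)^b\big(Q(1-u)\big)^a\le\alpha^b\beta^a=e^{-\ell}.
\]
The symmetrization of $\mathbf 1_A$ has variance at most $\mu(1-\mu)$. Fact~\ref{fact:ustat} therefore gives
\[
\E[u^b(1-u)^a]\ge\E[u(1-u)]=\mu(1-\mu)-\Var u\ge\Big(1-\frac nM\Big)\mu(1-\mu)\ge\frac{\mu(1-\mu)}{m+1}.
\]
Combine the two displays and take logarithms.
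\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We may assume $L>\log(4L+4)$, so that $\alpha,\beta<1/2$. Let $A$ be a test on $n$ samples with errors at most $\alpha$ and $\beta$. Since $R_1(A)<1/2<R_0(A)$, some $\lambda\in(0,1)$ has $R_\lambda(A)=1/2$. Lemma~\ref{lem:resample} with $m=L$, together with $\ell\ge L$, gives
\[
n+1+\frac nL\ge\frac{\ell-\log(4L+4)}{\psi}\ge\Big(1-\frac{\log(4L+4)}{L}\Big)\nC .
\]
Multiplying by $L/(L+1)$ completes the proof.
\end{proof}

\section{The optimal constant: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Two smoothed indicators}

Fix $a\in(0,1/2]$ and $b=1-a$, and let $\Lambda=\log(e/a)\ge1$. Define
\[
\omega(x)=be^{ax}+ae^{-bx}-1,\qquad k(z)=\min\big(e^{az},\Lambda e^{-bz}\big),
\]
\[
F_0(z)=\begin{cases}1-be^{az},&z\le0,\\ ae^{-bz},&z\ge0,\end{cases}
\qquad F=F_0+\frac a\Lambda,\qquad G(z)=(1-e^{az})_+ .
\]
The AM--GM inequality gives $\omega\ge0$, and hence $1-be^{az}\le F_0(z)\le ae^{-bz}$ for all $z$. Also, $|F-G|\le2a$. Finally, let
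\[
\sigma(z,y)=k(z)\,\omega(y-z)-B\big(F(y),F(z)\big).
\]
The following elementary inequalities are proved in Appendix~\ref{app:pointwise}.

\begin{lemma}[Pointwise inequalities]\label{lem:pointwise}
For all real $y$ and $z$:
\begin{enumerate}
\item[(i)] $\sigma(z,y)\ge0$.
\item[(ii)] If $z<0<y$, then $\sigma(z,y)\ge a(by-2)$.
\item[(iii)] If $z<y\le0$, then $\sigma(z,y)\ge\frac1{16}G(y)\,(G(y)-G(z))^2$.
\item[(iv)] $(G(y)-G(z))^2\le4\min(1,e^{ay})\,k(z)\,\omega(y-z)$. If $y<z$, the factor $4$ may be replaced by $8a$.
\end{enumerate}
\end{lemma}

\subsection{An entropy inequality}\label{sec:entropy}

Let $A$ be a test on $n$ samples satisfying~\eqref{eq:bayes}. Let $\lambda=b\in[1/2,1)$, and suppose that $\mu=R_\lambda(A)\in(0,1)$. In this subsection we do not assume $\beta\le\alpha$. We draw one extra sample and set
\[
N=n+1,\qquad W=N\psi,\qquad K=(2\Lambda)^ae^{W-\ell},\qquad\theta=\frac{Q(A^c)}{\beta},\qquad Z_j=\sum_{i=1}^j\xi_i+\log\frac{2\Lambda\beta}{\alpha}.
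\]
By~\eqref{eq:bayes}, $P(A)\le(1-\theta)\alpha$. Hence~\eqref{eq:tilt} gives, for $j\in\{n,N\}$,
\begin{equation}\label{eq:mass}
\E[e^{aZ_j};A]\le\rho^{N-j}(1-\theta)K,\qquad\E[e^{-bZ_j};A^c]=\rho^{N-j}\frac{\theta K}{2\Lambda}.
\end{equation}
Thus $\E k(Z_n)\le\rho(1-\theta/2)K$. Also, $\E\omega(\xi_N)=1/\rho-1$ by~\eqref{eq:tilt}. Independence and the bound $1-\rho\le\psi$ now give
\begin{equation}\label{eq:energy}
N\,\E\big[k(Z_n)\,\omega(Z_N-Z_n)\big]\le(1-\theta/2)\,WK .
\end{equation}

Let $Y=F(Z_N)$ and $V=(b/\mu)\mathbf 1_A+a\mathbf 1_{A^c}$, so that $\E V\le1$. We keep track of two nonnegative remainders,
\[
\cS_1=N\,\E\sigma(Z_n,Z_N),\qquad\cS_2=\E B(Y,V\,\E Y).
\]

\begin{lemma}[Entropy inequality with remainders]\label{lem:entropy}
We have
\[
\mu\log\frac1\mu+\cS_1+\cS_2\le\Big(1-\frac\theta2\Big)\Big(W+\log\frac1\mu\Big)K+a(4+K).
\]
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:lsi} with $Y_i=F(Z_N-\xi_i)$. By exchangeability and~\eqref{eq:energy},
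\[
\Ent Y\le N\,\E B\big(F(Z_N),F(Z_n)\big)\le(1-\theta/2)WK-\cS_1 .
\]
In the other direction, expanding the definition of $\cS_2$ gives
\[
\Ent Y=\E[Y\log V]+\cS_2+(1-\E V)\E Y\ge\E[Y\log V]+\cS_2 .
\]
The bounds on $F_0$ and~\eqref{eq:mass} give
\begin{equation}\label{eq:Ymass}
\mu-(1-\theta)K\le\E[Y;A]\le\frac32,\qquad\E[Y;A^c]\le\frac a\Lambda+\frac{aK}{2\Lambda}.
\end{equation}
Since $\log(1/b)\le2a$ and $\log(1/a)\le\Lambda$, it follows that
\[
\E[Y\log V]\ge\big(\mu-(1-\theta)K\big)\log\frac1\mu-3a-a-\frac{aK}2 .
\]
Combining the upper and lower bounds on $\Ent Y$ proves the lemma.
\end{proof}

\subsection{A variance inequality that ignores rare events}

\begin{lemma}\label{lem:robust}
Let $f\in[0,1]$ and bounded $f_1,\dots,f_N$ be functions of independent variables $X_1,\dots,X_N$, with $f_i$ not depending on $X_i$. Let $\Gamma=\sum_i(f-f_i)^2$. For every event $T$,
\[
\Var f\le\E[\Gamma;T]+2(\E\Gamma)^{1/2}\,\Prob(T^c)^{1/4}.
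\]
\end{lemma}

\begin{proof}
Let $M_i=\E[f\mid X_1,\dots,X_i]$, $d_i=M_i-M_{i-1}$, and $S^2=\sum_id_i^2$. Then $\E S^2=\Var f\le1/4$. We have $S^4\le2\sum_id_i^2\sum_{j\ge i}d_j^2$, and
\[
\E\Big[\sum_{j\ge i}d_j^2\,\Big|\,X_1,\dots,X_i\Big]=\E\big[(f-M_{i-1})^2\mid X_1,\dots,X_i\big]\le1 .
\]
Hence $\E S^4\le2\,\E S^2\le1$.

Given all variables other than $X_i$, the increment $d_i$ has mean zero, so $\E[f_id_i]=0$. Also, $\E[fd_i]=\E d_i^2$. Therefore
\[
\Var f=\E\sum_i(f-f_i)d_i\le\E\big[\sqrt\Gamma\,S\big]\le\tfrac12\E[\Gamma;T]+\tfrac12\Var f+(\E\Gamma)^{1/2}(\E S^4)^{1/4}\,\Prob(T^c)^{1/4},
\]
where we used the AM--GM inequality on $T$ and H\"older's inequality on $T^c$. Rearranging gives the claim.
\end{proof}

\subsection{Completing the proof}

Write $\tau=L/t\in(0,1)$, and suppose that the lower bound of Theorem~\ref{thm:main} fails for some $L_0$. Then there is a sequence of instances with $\delta\to0$ and $L\ge L_0$, each having a test $A$ on $n$ samples that satisfies~\eqref{eq:bayes}, with $n+1<\tau\nC$. By Section~\ref{sec:tilt}, after halving $L_0$, we may assume that each instance has bounded log-likelihood ratio. With $W=(n+1)\psi$, we have
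\begin{equation}\label{eq:contra}
W<\tau\ell\qquad\text{for every }\lambda\in(0,1).
\end{equation}
Passing to a subsequence, $L$ either converges to a finite limit (the \emph{bounded case}) or tends to infinity (the \emph{unbounded case}). All asymptotic notation below refers to this sequence. Note that $\tau$ is bounded away from $0$.

\paragraph{Step 1: Choosing the tilt.} We find $\lambda\in[1/2,1)$ with
\[
\mu:=R_\lambda(A)=e^{-\tau}.
\]
In the bounded case, $R_1(A)\le e^{-L}<e^{-\tau}$ and $R_0(A)\ge1-\beta\to1$. So some $\lambda\in(0,1)$ has $R_\lambda(A)=e^{-\tau}$. Here $\tau$ is bounded away from $1$. Lemma~\ref{lem:resample} with a large fixed $m$, combined with~\eqref{eq:contra}, gives $\ell\le\tau(1+1/m)\ell+O(1)$, so $\ell=O(1)$. Since $aL_2\le\ell$ and $L_2\to\infty$, we conclude that $a\to0$.

In the unbounded case, $\tau\to1$, so eventually $e^{-\tau}<1/2$. Exchanging $(p,\alpha,A)$ with $(q,\beta,A^c)$ if necessary, we may assume $R_{1/2}(A)\ge1/2$. The exchange preserves \eqref{eq:bayes}, \eqref{eq:contra}, and the bounds $\alpha,\beta\le e^{-L}$, which are all that we use in this case. Continuity then gives a suitable $\lambda\in(1/2,1)$.

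From now on we use the notation of Section~\ref{sec:entropy}, and put
\[
D=\log(t/a),\qquad w=\frac{W+\tau}{\tau},\qquad h=\Big(1-\frac wt\Big)_+\log t .
\]
In both cases $D\to\infty$, and $\log(2\Lambda)\le\log(2+2D)=o(D)$.

\paragraph{Step 2: Bounding $h$.} H\"older's inequality gives $\mu\rho^n=\int_AP^bQ^a\le P(A)^b\le e^{-bL}$. Hence $W+\tau\ge bL$, that is,
\begin{equation}\label{eq:h1}
w\ge bt\qquad\text{and}\qquad h\le a\log t .
\end{equation}
In the unbounded case, Lemma~\ref{lem:resample} with $m=L$ gives $W\ge L-O(\log L)$. Since $w/t=(W+\tau)/L$, we also have
\begin{equation}\label{eq:h2}
h=O\big((\log t)^2/t\big)\qquad\text{in the unbounded case.}
\end{equation}
In particular, $h\to0$ in both cases.

\paragraph{Step 3: The remainders are small.} By~\eqref{eq:contra}, $\ell-W>W(1-\tau)/\tau=(w-1)(1-\tau)$. By~\eqref{eq:t}, $1-\tau=(1+\log t)/t$. Using $\log w\le\log t+w/t-1$, we obtain
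\[
w\,e^{W-\ell}\le e^{-\tau}\exp\Big(1+\log w-\frac{1+\log t}{t}\,w\Big)\le\mu\,e^{h}.
\]
Consequently,
\begin{equation}\label{eq:K}
(W+\tau)K\le\tau\mu\,e^h(2\Lambda)^a=O(1),\qquad K\le\frac{\mu\,e^h(2\Lambda)^a}{bt}=O(1/t).
\end{equation}
Insert~\eqref{eq:K} into Lemma~\ref{lem:entropy}, and use $e^h(2\Lambda)^a\ge1$. This gives
\begin{equation}\label{eq:slack}
\cS_1+\cS_2+\frac{\tau\mu\theta}{2}\le\tau\mu\big(e^h(2\Lambda)^a-1\big)+O(a)\le(\tau\mu+o(1))\,h+o(aD).
\end{equation}
As $h\le aD$, we get $\theta=O(aD)$. Let $y_0=0.95D$. By \eqref{eq:mass} and \eqref{eq:K},
\begin{equation}\label{eq:right}
\Prob\big(A^c\cap\{Z_N\le y_0\}\big)\le e^{y_0}\theta K=O\big(De^{-0.05D}\big)\to0 .
\end{equation}

\paragraph{Step 4: Jumps past the threshold.} Let $J=N\,\Prob(Z_n<0,\ Z_N>y_0)$. Parts (i) and (ii) of Lemma~\ref{lem:pointwise} give
\begin{equation}\label{eq:J}
\cS_1\ge a(by_0-2)J=(0.95\,b-o(1))\,aD\,J .
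\end{equation}
We will apply Lemma~\ref{lem:robust} to $f=G(Z_N)$ and $f_i=G(Z_N-\xi_i)$. By exchangeability, for every Borel set $I$,
\[
\E[\Gamma;Z_N\in I]=N\,\E\big[(G(Z_N)-G(Z_n))^2;Z_N\in I\big].
\]
Lemma~\ref{lem:pointwise}(iv), \eqref{eq:energy}, and \eqref{eq:K} show that $\E\Gamma\le4WK=O(1)$. Since $G$ takes values in $[0,1]$ and vanishes on $[0,\infty)$, we have $\E[\Gamma;Z_N>y_0]\le J$.

Now let $I$ be any set with $\Prob(A\cap\{Z_N\notin I\})\to0$. By~\eqref{eq:right}, the event $T=\{Z_N>y_0\}\cup\{Z_N\in I\}$ has probability tending to $1$. Lemma~\ref{lem:robust} therefore gives
\begin{equation}\label{eq:var}
\Var G(Z_N)\le J+\E[\Gamma;Z_N\in I]+o(1).
\end{equation}

\paragraph{Step 5: The unbounded case.} Here $K\to0$ and $\mu\to1/e$. Take $I=\{y:e^{ay}\le\sqrt K\}$. By~\eqref{eq:mass} and Markov's inequality, $\Prob(A\cap\{Z_N\notin I\})\le\sqrt K\to0$. Together with~\eqref{eq:right}, this shows that $G(Z_N)-\mathbf 1_A\to0$ in probability. By Lemma~\ref{lem:pointwise}(iv) and~\eqref{eq:energy}, $\E[\Gamma;Z_N\in I]\le4\sqrt K\,WK\to0$. Thus \eqref{eq:var} gives $J\ge e^{-1}(1-e^{-1})-o(1)$, and \eqref{eq:J} becomes
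\begin{equation}\label{eq:lower}
\cS_1\ge\big(0.95\,b\,e^{-1}(1-e^{-1})-o(1)\big)\,aD .
\end{equation}
Along a further subsequence, one of the following holds.
\begin{itemize}
\item $a>t^{-0.9}$. Then $h=o(aD)$ by~\eqref{eq:h2}, so $\cS_1=o(aD)$ by~\eqref{eq:slack}. This contradicts~\eqref{eq:lower}.
\item $a\le t^{-0.9}$. Then $b\to1$ and $D\ge1.9\log t$, so $h\le aD/1.9$ by~\eqref{eq:h1}. Now~\eqref{eq:slack} gives $\cS_1\le(e^{-1}/1.9+o(1))\,aD$. This contradicts~\eqref{eq:lower}, because $0.95(1-e^{-1})>0.6>1/1.9$.
\end{itemize}

\paragraph{Step 6: The bounded case.} Here $a\to0$, $aD\to0$, and $h=O(a)=o(aD)$. By~\eqref{eq:slack}, $\cS_1$ and $\cS_2$ are $o(aD)$. Then $J\to0$ by~\eqref{eq:J}.

The variables $Y$ and $V\,\E Y$ are uniformly bounded, so $\cS_2\to0$ implies $Y-V\,\E Y\to0$ in $L^2$. Since $|F-G|\le2a$, we obtain
\[
G(Z_N)-v\,\mathbf 1_A\to0\quad\text{in }L^2,\qquad\text{where }v=\frac{b\,\E Y}{\mu}.
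\]
By \eqref{eq:Ymass} and \eqref{eq:K}, $v\ge b(1-K/\mu)\ge1-1/t-o(1)$. Let $v_0=\frac12(1-1/t(L_0))>0$ and $I=\{y:G(y)\ge v_0\}$. Then $\Prob(A\cap\{Z_N\notin I\})\to0$, and $\Var G(Z_N)=v^2\mu(1-\mu)+o(1)$ is bounded away from $0$.

On the other hand, apply Lemma~\ref{lem:pointwise}(iii) when $Z_n<Z_N$, and the second part of Lemma~\ref{lem:pointwise}(iv) when $Z_n>Z_N$. This gives
\[
\E[\Gamma;Z_N\in I]\le\frac{16\,\cS_1}{v_0}+8a\,WK\to0 .
\]
Hence $\Var G(Z_N)\to0$ by~\eqref{eq:var}, a contradiction. Both cases are impossible, which proves Theorem~\ref{thm:main}.\qed

\section{Optimality: Proofs of Propositions~\ref{prop:opt} and~\ref{prop:barrier}}

Both proofs use the pair $p=\Ber(\eta)$ and $q=\Ber(\eta e^{-x})$, with $x\ge1$ fixed and $\eta\to0$. Define
\[
g(a,x)=1-e^{-ax}-a(1-e^{-x})=a\int_0^xu\int_a^1e^{-su}\,ds\,du\;\ge\;\frac{ab}{4}.
\]
The symbol $1$ contributes $\eta\,g(a,x)$ to $\cH_\lambda=\sum(bp+aq-p^bq^a)$, and the symbol $0$ contributes $O(ab\eta^2)$. Hence, uniformly in $\lambda$,
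\begin{equation}\label{eq:poisson}
\cH_\lambda=(1+O(\eta))\,\eta\,g(a,x),\qquad\psi_\lambda=(1+O(\eta))\,\eta\,g(a,x).
\end{equation}
Let $\zeta\in(0,1/2]$ and $x=L_2+y$. Take $\lceil(L+\zeta)/\eta\rceil$ samples, and answer ``$p$'' if and only if a $1$ occurs. For $\eta\le1/2$, the left side of~\eqref{eq:bayes} is at most $e^{-\zeta}+(L+1)e^{-y}$. Therefore
\begin{equation}\label{eq:test}
\limsup_{\eta\to0}\eta\,\nB\le L+\zeta\qquad\text{whenever }y\ge\log\frac{4(L+1)}{\zeta}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
For the first part, take $p=\Ber(\eta)$ and $q=\Ber(0)$. The Bayes error is $\pi(1-\eta)^n$, and $\nC=L/\log(1/(1-\eta))$.

For the second part, take $y=\log(4(L+1)/\zeta)$ and $T=t-\zeta\ge L$. By \eqref{eq:poisson} and \eqref{eq:test}, it suffices to prove that
\begin{equation}\label{eq:need}
T\,g(a,x)\le\ell=L+a(L_2-L)\qquad\text{for all }a\in(0,1).
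\end{equation}
By~\eqref{eq:t}, $\max_s\{t(1-e^{-s})-s\}=L$. Taking $s=ax$ gives
\[
T\,g(a,x)-\ell\le a\big(L+y-T+Te^{-x}\big)-\zeta(1-e^{-ax}).
\]
We have $L+y-t=y-1-\log t\le\log(2/\zeta)$ and $Te^{-x}\le1$. So the coefficient of $a$ is at most $C_\zeta:=2+\log(2/\zeta)$. Let $a_1=\zeta/(2C_\zeta)$. When $\delta$ is small, $L_2$ is large, so $e^{-a_1x}\le1/2$. For $a\le a_1$, concavity gives $\zeta(1-e^{-ax})\ge\zeta a/(2a_1)=aC_\zeta$, and~\eqref{eq:need} follows. For $a\ge a_1$, we use $g\le1-a+e^{-x}$ to get
\[
T\,g(a,x)-\ell\le t-L+1-a_1(T+L_2-L)\le2+\log(2L_2+2)-a_1L_2,
\]
which is negative for large $L_2$.

For the third part, take $\pi=1/2$, $p=\Ber(\delta)$, and $q=\Ber(1-\delta)$. Then $\nB=1$. As $\delta\to0$, we have $L/t\to1$ and $\nC=\log(2\delta)/\log(2\sqrt{\delta(1-\delta)})\to2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Let $x_\pm=L_2\pm\sqrt{L_2}$, $p=\Ber(\eta)$, and $q_\pm=\Ber(\eta e^{-x_\pm})$. We let $\eta\to0$ first, and then $\pi\to0$. The integral formula for $g$ shows that $g(a,x)$ increases in $x$ and that $g(a,x)/x^2$ decreases. Hence
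\[
1\le\frac{g(a,x_+)}{g(a,x_-)}\le\Big(\frac{x_+}{x_-}\Big)^2\to1,
\]
and the first claim follows from~\eqref{eq:poisson}.

By~\eqref{eq:test}, $\eta\,\nB(p,q_+,\pi,\delta)\le L+o(1)$. Now consider a test of $p$ against $q_-$ on $n$ samples that satisfies~\eqref{eq:bayes}. On the event $U$ that at most one $1$ occurs, the likelihood ratio is at most $e^{x_-}$. Therefore
\[
P(U)\le P(A)+e^{x_-}Q(A^c)\le e^{-L}+e^{-\sqrt{L_2}}.
\]
If $n\eta\to s$, then $P(U)\to(1+s)e^{-s}$. This decreasing function of $s$ equals $e^{-L}$ at $s=t-1$. Hence $\eta\,\nB(p,q_-,\pi,\delta)\ge t-1-o(1)$, which proves the second claim.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:pf}]
A test with errors at most $\alpha$ and $\beta$ satisfies~\eqref{eq:bayes} with the parameters $\tilde\alpha=(1+1/L_2)\alpha$ and $\tilde\beta=(1+L_2)\beta$. Passing to these parameters multiplies each of $L_1$ and $L_2$ by a factor in $[1-\epsilon,1]$, where $\epsilon=O(\log L_2/L_2)$. The same is then true of $L$ and $\nC$, while $t$ does not increase. Apply Theorem~\ref{thm:main} with $L_0/2$, exchanging the hypotheses if $\tilde\beta>\tilde\alpha$.
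\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For the first part, apply Theorem~\ref{thm:main} to each pair $(fp,fq)$ with $fp\ne fq$, and take the infimum over $f$.

For the second part, the quantum Bayes error with $n$ copies is at most $\pi^\lambda(1-\pi)^{1-\lambda}\rho_\lambda^n$ for each $\lambda$~\cite{ACM07}. This gives the upper bound. Nussbaum and Szko{\l}a~\cite{NS09} construct distributions $p$ and $q$ with the same $\rho_\lambda$ as $\mathsf P$ and $\mathsf Q$, such that for every $n$ and every prior, the quantum Bayes error is at least half of the classical one. Hence $n^*_{\mathrm Q}\ge\nB(p,q,\pi,2\delta)$.

We may assume that the claimed lower bound is positive. Doubling $\delta$ replaces $L$ by $L'=L-\log2$, and multiplies $\nC$ by at least $L'/L$. Theorem~\ref{thm:explicit} then applies, and
\[
\frac{L'-\log(4L'+4)}{L'+1}\cdot\frac{L'}{L}\ge\Big(1-\frac1L\Big)\Big(1-\frac{\log(8L+8)}{L}\Big)\ge1-\frac{1+\log(8L+8)}{L}.\qedhere
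\]
\end{proof}

\section{Discussion}

We have determined how far the Chernoff sample size can exceed the true sample complexity when the error probability is small. The worst case comes from a rare symbol whose likelihood ratio just overturns the prior.

We do not know whether the condition $\delta\le\delta_0$ can be dropped from Theorem~\ref{thm:main} when $\delta\le\pi/4$. Some restriction is needed as $\delta/\pi\to1$. For equal priors and a small Gaussian shift, $\nB/\nC$ is about $0.785L$ when $L$ is small, whereas $L/t(L)\sim L$. It also remains to decide whether the best stable formula has gap $(t-1)/L$, $t/L$, or something in between, and to find the optimal constant for quantum states.

\begin{thebibliography}{AKVZ26}
\small
\bibitem[ACM+07]{ACM07} K.~M.~R. Audenaert, J.~Calsamiglia, R.~Mu\~noz-Tapia, E.~Bagan, Ll.~Masanes, A.~Ac\'in, and F.~Verstraete. Discriminating states: The quantum Chernoff bound. \emph{Phys. Rev. Lett.} 98, 2007.
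\bibitem[AKVZ26]{AKVZ26} A.~Avital, A.~Kontorovich, R.~Vershynin, and G.~Zou. Total variation distance between product distributions: An analytic proxy. arXiv:2609.21049, 2026.
\bibitem[Bar02]{Bar02} Z.~Bar-Yossef. \emph{The Complexity of Massive Data Set Computations}. PhD thesis, UC Berkeley, 2002.
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[BR60]{BR60} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31, 1960.
\bibitem[BVE26]{BVE26} R.~Bruno, A.~Vandenbroucque, and A.~R. Esposito. Finite-sample binary hypothesis testing via R\'enyi divergences: Strong converse and local privacy. arXiv:2609.27617, 2026.
\bibitem[CDL+24]{CDL24} H.-C. Cheng, N.~Datta, N.~Liu, T.~Nuradha, R.~Salzmann, and M.~M. Wilde. An invitation to the sample complexity of quantum hypothesis testing. arXiv:2403.17868, 2024.
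\bibitem[Che52]{Che52} H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} 23, 1952.
\bibitem[Gar73]{Gar73} A.~M. Garsia. \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.
\bibitem[GW26]{GW26} A.~Grootveld and M.~M. Wilde. Attaining the limits of quantum hypothesis testing: Optimal errors up to constant factors. arXiv:2612.22836, 2026.
\bibitem[Hoe48]{Hoe48} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 1948.
\bibitem[HR70]{HR70} M.~Hellman and J.~Raviv. Probability of error, equivocation, and the Chernoff bound. \emph{IEEE Trans. Inform. Theory} 16, 1970.
\bibitem[KMS18]{KMS18} S.~Khot, D.~Minzer, and M.~Safra. On monotonicity testing and Boolean isoperimetric-type theorems. \emph{SIAM J. Comput.} 47, 2018.
\bibitem[KPJ25]{KPJ25} H.~Kazemi, A.~Pensia, and V.~Jog. The sample complexity of distributed simple binary hypothesis testing under information constraints. COLT 2025; arXiv:2506.13686.
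\bibitem[LK24]{LK24} V.~Lungu and I.~Kontoyiannis. Finite-sample expansions for the optimal error probability in asymmetric binary hypothesis testing. arXiv:2404.09605, 2024.
\bibitem[NS09]{NS09} M.~Nussbaum and A.~Szko{\l}a. The Chernoff lower bound for symmetric quantum hypothesis testing. \emph{Ann. Statist.} 37, 2009.
\bibitem[PJL24]{PJL24} A.~Pensia, V.~Jog, and P.-L. Loh. The sample complexity of simple binary hypothesis testing. COLT 2024; arXiv:2403.16981.
\bibitem[SGB67]{SGB67} C.~E. Shannon, R.~G. Gallager, and E.~R. Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels, I. \emph{Inform. Control} 10, 1967.
\bibitem[Tal93]{Tal93} M.~Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geom. Funct. Anal.} 3, 1993.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:pointwise}}\label{app:pointwise}

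Write $x=y-z$. We use the following observations.
\begin{itemize}
\item The function $B$ is jointly convex and homogeneous of degree one, hence subadditive. So $B(F(y),F(z))\le B_0:=B(F_0(y),F_0(z))$.
\item We have $\omega(x)=b(e^{ax}-1-ax)+a(e^{-bx}-1+bx)\ge a(e^{-bx}-1+bx)$.
\item We have $k(z)=e^{az}$ for $z\le0$, and $k(z)\ge e^{-bz}$ for $z\ge0$.
\item We have $-F_0'(u)=ab\min(e^{au},e^{-bu})\le bF_0(u)$.
\item The function $\chi(v)=v-2+(v+2)e^{-v}$ is nonnegative for $v\ge0$, since $\chi(0)=0$ and $\chi'\ge0$.
\end{itemize}
Parts (i)--(iii) are proved in four cases.

\paragraph{Case 1: $y<z$.} For $u\le z$, we have $|F_0'(u)|\le abe^{az}$ and $\log(F_0(u)/F_0(z))\le b(z-u)$. Hence
\[
B_0=\int_y^z|F_0'(u)|\log\frac{F_0(u)}{F_0(z)}\,du\le e^{az}\,\frac{ab^2x^2}{2}\le e^{az}\omega(x).
\]
Next, $F_0(u)-F_0(z)\le a(e^{-bu}-e^{-bz})$ and $|F_0'|\le ab$. Thus
\[
(F_0(y)-F_0(z))^2=2\int_y^z(F_0(u)-F_0(z))\,|F_0'(u)|\,du\le2a^2e^{-bz}(e^{-bx}-1+bx)\le2ae^{-bz}\omega(x).
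\]
For $r\ge s$ we have $B(r,s)\le(r-s)^2/(2s)$. Since $F\ge a/\Lambda$, it follows that $B(F(y),F(z))\le\Lambda e^{-bz}\omega(x)$. The two bounds together give $\sigma\ge0$.

\paragraph{Case 2: $z<y\le0$.} Let $\Delta=F_0(z)-F_0(y)=be^{az}(e^{ax}-1)$, and let $\varphi(u)=u\log(1+\Delta/u)$, which is increasing. Then
\[
B_0=\Delta-\varphi(F_0(y)),\qquad e^{az}\omega(x)=\Delta-ae^{az}(1-e^{-bx}).
\]
Moreover,
\[
\varphi(a)\ge\varphi(ae^{az})\ge ae^{az}\log(1+bx)\ge ae^{az}(1-e^{-bx}).
\]
For $a\le u\le F_0(y)$, put $s=\Delta/(u+\Delta)$. Then $s\ge\Delta$, because $u+\Delta\le1$, and $\varphi'(u)=-\log(1-s)-s\ge\Delta^2/2$. Since $F_0(y)-a=bG(y)$ and $\Delta=b(G(z)-G(y))$, we conclude that
\[
\sigma\ge e^{az}\omega(x)-B_0\ge\varphi(F_0(y))-\varphi(a)\ge\frac{b^3}{2}\,G(y)\,(G(y)-G(z))^2 .
\]
This proves (iii), and (i) in this case.

\paragraph{Case 3: $z<0<y$.} Put $v=by$ and $d=e^z+\log(F_0(z)/a)$. Direct substitution gives
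\[
e^{az}\omega(x)-B_0=be^{ay}-1-ae^{az}+ae^{-v}(1+v+d).
\]
At $y=0$, the right side equals $a(d-e^{az})$, so $d\ge e^{az}$ by Case 2. Hence $e^{-v}d-e^{az}\ge-(1-e^{-v})$. Also, $be^{ay}-1\ge a(v-1)$. Adding these bounds gives $\sigma\ge a\chi(v)\ge a\max(0,v-2)$. This proves (ii), and (i) in this case.

\paragraph{Case 4: $0\le z<y$.} With $v=bx$, we have $B_0=ae^{-bz}(1-e^{-v}-ve^{-v})$ and $k(z)\omega(x)\ge ae^{-bz}(e^{-v}-1+v)$. So $\sigma\ge ae^{-bz}\chi(v)\ge0$.

\paragraph{Proof of (iv).} First suppose that $y,z\le0$. Then
\[
(G(y)-G(z))^2=e^{ay}k(z)\,(e^{ax}+e^{-ax}-2).
\]
The last factor and $\omega$ both vanish at $0$, together with their first derivatives. The second derivative of the last factor is at most $2a^2e^{a|x|}$. On the other hand, $\omega''(x)=a^2be^{ax}+ab^2e^{-bx}$ is at least $a^2e^{a|x|}/2$ for $x\ge0$, and at least $ae^{a|x|}/4$ for $x\le0$. This gives the constants $4$ and $8a$, respectively, and $8a\le4$.

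If $z\le0<y$, replace $y$ by $0$. This leaves $G(y)$ unchanged and decreases $\omega(y-z)$. If $y\le0<z$, replace $z$ by $0$. This leaves $G(z)$ unchanged, and $\omega(y)\le e^{-bz}\omega(y-z)\le k(z)\omega(y-z)$, because
\[
\frac{d}{dz}\big[e^{-bz}\omega(y-z)\big]=be^{-bz}\big(1-e^{a(y-z)}\big)\ge0\qquad\text{for }z\ge y .
\]
Finally, if $y,z\ge0$, the left side of (iv) is zero.\qed

\end{document}
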